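# Asymptotically optimal measurement of qubits encoded in a lossy bosonic mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit stored in a bosonic mode can be measured by asking an ancilla, many times over, whether the photon number lies in a fixed subset. Elder *et al.* demonstrated this method for Fock and binomial codes. Here we show that changing the subset between readouts gives a lower infidelity with the same two-level ancilla. We determine the smallest infidelity of any adaptive sequence of such readouts in the limit of slow photon loss and gain, and give a protocol that attains it. Let $\epsilon$ be the loss rate per cycle, at fixed nonzero temperature. For codes of distance $2k$, the optimum is of order $\epsilon^k$, whereas a fixed subset gives at least order $[\epsilon\ln(1/\epsilon)]^k$ with any classifier. For distance $2k-1$, we find the exact leading term, which improves on a fixed subset by a factor of at least $k^k$. In the error model of the experiment, with its measured parameters, we prove infidelities of at most $7.0\times10^{-7}$ for the 0–5 Fock code and $4.7\times10^{-4}$ for the distance-3 binomial code. The latter is within a factor of two of the optimum. All results are analytical.

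## I. Introduction

Error correction, feedback and the readout of a computation all require a qubit to be measured before it decays. Detector noise can be averaged away by integrating longer or by repeating a quantum nondemolition (QND) readout [1], but transitions during the measurement then limit the fidelity [2]. For a two-level system with transition probability $\epsilon$ per readout, this limit is of order $\epsilon\ln(1/\epsilon)$. It was recently evaluated exactly for a Gaussian detector [3].

Multilevel encodings relax the limit, because several transitions are needed to confuse the codewords [4,5]. Following a proposal by Hann *et al.* [5], Elder *et al.* [6] repeatedly tested whether the photon number of a cavity belongs to a subset $S$. They measured infidelities of $5.8\times10^{-5}$ for a Fock code and $4.2\times10^{-3}$ for a binomial code [7].

Several works suggest that richer readouts can do better. Hann *et al.* found that an ancilla with one level per photon number improves maximum-likelihood classification [5]. Photon numbers have been resolved with varying or adaptive binary readouts [8,9]. Adaptive control can also reduce readout errors when gates on the measured system are taken to be ideal [10,11]. To our knowledge, the smallest infidelity of repeated readout under loss and gain has not been determined.

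In this work, we find that infidelity asymptotically for every code whose codewords occupy disjoint finite sets of Fock states. The protocol of Sec. III attains it with a two-level ancilla, no gates on the storage mode and no postselection. A multilevel ancilla can improve on it by at most a constant factor. In Sec. IV we give short protocols for the two best codes of Ref. [6]. Proofs are collected in the supplemental material.

Two classical ideas are close to ours. Choosing the test that best confirms a preliminary guess is due to Chernoff [12]. For slowly switching Markov chains, the error in estimating the *current* state is of order $\epsilon\ln(1/\epsilon)$ [13], and falls to order $\epsilon$ when data from both before and after that time are used [14]. Our problem concerns the *initial* state, for which there are no earlier data.

## II. Background

We use the hidden Markov model of Refs. [5,6] and count time in cycles of duration $\tau$. The photon number $n(t)$ falls by one at rate $n\epsilon$ and rises by one at rate $(n+1)\mu$, where $\epsilon=\kappa_\downarrow\tau$ and $\mu=\kappa_\uparrow\tau$. The total jump rate is $\lambda_n=n\epsilon+(n+1)\mu$.

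If the encoded bit is $b$, then $n(0)$ has distribution $\pi_b(n)=|\langle n|b_L\rangle|^2$. The supports of $\pi_0$ and $\pi_1$ are finite and disjoint, and their minimum separation is the distance of the code. Coherences between Fock states do not affect the record. We write $\bar b=1-b$.

At each time $t=1,2,\ldots$ we *read* a subset $S_t$ of photon numbers. The ancilla is found excited, which we call a *click*, with probability $1-\delta_0$ if $n(t)\in S_t$ and $\delta_1$ otherwise. Here $0<\delta_0,\delta_1<1/2$, and readout errors are independent. The information per cycle is

$$D=\max\{d(1-\delta_0\|\delta_1),\;d(\delta_1\|1-\delta_0)\},\tag{1}$$

where $d(p\|q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}$.

A *protocol* chooses each $S_t$ from the earlier outcomes, and eventually stops and outputs a bit. With $P_b$ denoting probability given $b$, its infidelity is

$$1-F=P_0(\text{output }1)+P_1(\text{output }0).\tag{2}$$

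Let $F^*$ be the supremum of $F$ over all protocols. The record depends on $b$ only through $n(1)$, so

$$1-F^*\ \ge\ \sum_m\min_b P_b\big(n(1)=m\big).\tag{3}$$

The experiment [6] used $S_t=S$ for all $t$. Suppressing ancilla errors to a power of $\epsilon$ then takes of order

$$\ell=\ln(1/\epsilon)$$

votes. An error that needs $k$ transitions therefore has probability of order $(\epsilon\ell)^k$, compared with $\epsilon^k$ in Eq. (3).

## III. Optimal Measurement of Multilevel Codes

To see why a fixed subset is wasteful, consider the Fock code $|0\rangle,|L\rangle$. Suppose that $|0\rangle$ leaves $S$ early by gaining $k$ photons. The rest of the record then looks like an undisturbed $|L\rangle$, which is more probable by a factor of order $\mu^{-k}$. Only the few readouts taken before the exit can overcome these odds.

Now suppose that later readouts reveal the photon number to be $k$. The rival explanation must then include $L-k$ losses, so the early readouts only have to overcome the *ratio* of two small probabilities. If the two are comparable, a bounded number of readouts is enough.

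To make this precise, we let $\epsilon\to0$ with $\mu=r\epsilon^\beta$. The code, $\delta_0$, $\delta_1$, $r>0$ and $\beta\ge1$ are fixed. Fixed temperature corresponds to $\beta=1$.

The *cost* of a sequence of jumps is the number of losses plus $\beta$ times the number of gains. Let $c_b(m)$ be the least cost of reaching level $m$ from the support of $\pi_b$, and define

$$\alpha=\min_m\max\{c_0(m),c_1(m)\},\qquad Z_b=\{m:c_b(m)<\alpha\}.\tag{4}$$

The zones $Z_0$ and $Z_1$ are disjoint.

A *route* $\gamma$ from codeword $b$ is a monotone sequence of $j_\gamma\ge1$ jumps from a level $a$ of that codeword to a level $m$. Its weight is

$$w_\gamma=\begin{cases}\pi_b(a)\binom{a}{j_\gamma}\epsilon^{j_\gamma},&m<a,\\[2pt] \pi_b(a)\binom{m}{j_\gamma}\mu^{j_\gamma},&m>a.\end{cases}\tag{5}$$

The route is *critical* if its cost is $\alpha$ and $c_b(m)=\alpha\ge c_{\bar b}(m)$. Its *gap* is then $g_\gamma=\alpha-c_{\bar b}(m)$. By Eq. (4), at least one critical route exists.

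Our main result is

$$1-F^*=\begin{cases}[1+o(1)]\displaystyle\sum_{\gamma\ \mathrm{critical}}w_\gamma\Big(\frac{g_\gamma\ell}{D}\Big)^{j_\gamma},&\text{if some gap is positive},\\[10pt] \Theta(\epsilon^\alpha),&\text{if all gaps vanish}.\end{cases}\tag{6}$$

For comparison, consider any protocol that reads only one subset $S$ or its complement, and whose length is $o(1/\epsilon)$ cycles, that is, short compared with the storage lifetime. For every $S$ and every classifier, including maximum likelihood,

$$1-F\ \ge\ [1-o(1)]\,{\sum_\gamma}'\,w_\gamma\Big(\frac{\alpha\ell}{D}\Big)^{j_\gamma}.\tag{7}$$

The primed sum contains all critical routes of positive gap. For each level with $c_0=c_1=\alpha$, it also contains the critical routes to that level from whichever codeword contributes less. Changing the subset thus replaces the full cost $\alpha$ by the gap $g_\gamma$, once for each jump.

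At fixed temperature these expressions simplify. The minimum of $c_0+c_1$ is the code distance. For distance $2k$ or $2k-1$ we therefore have $\alpha=k$, and every critical route has $k$ jumps.

For distance $2k$, all gaps vanish. The optimum is $\Theta(\epsilon^k)$, and a fixed subset is worse by a factor of at least order $\ell^k$. Ancilla errors then cost only a constant factor relative to a perfect photon counter.

For distance $2k-1$, the gaps are $0$ or $1$, and the value $1$ occurs. A fixed subset is asymptotically worse by a factor of at least $k^k$. For example, the Fock code with $L=2k-1$ has

$$1-F^*\sim\Big[\mu^k+\binom Lk\epsilon^k\Big]\Big(\frac{\ell}{D}\Big)^k,\tag{8}$$

an improvement by factors of $4$, $27$ and $256$ for $L=3$, $5$ and $7$. For $L=1$, Eq. (8) has the known two-level form [3].

The protocol that attains Eq. (6) has three stages and lasts $O(\ell)$ cycles. Fix a small $\eta>0$, and put $H=\lceil\sqrt\ell\,\rceil$ and $T_x=\lceil(x+2\eta)\ell/D\rceil$.

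1. **Guess.** For $i=1,\ldots,H$, read $Z_0$ and then $Z_1$. Let $X_i$ be the first click indicator minus the second. Guess $\hat b=0$ if $\sum_i i^{-2/3}X_i\ge0$, and $\hat b=1$ otherwise.

2. **Confirm.** Read $Z_{\hat b}$ or its complement $T_\alpha$ times. Choose the one for which the outcome distribution inside $Z_{\hat b}$ has relative entropy $D$ with respect to that outside. The guess is *confirmed at strength* $x\le\alpha$ if the log-likelihood ratio of inside to outside, over the first $T_x$ of these outcomes, is at least $(x+\eta)\ell$.

3. **Count.** Let $M$ be the highest level with $\min_bc_b\le\alpha$. For each $i=1,\ldots,M$, decide whether $n\ge i$ by a majority of $O(\ell)$ readouts. Let $m$ be the number of affirmative decisions.

Write $b'=1-\hat b$. We overrule the guess and output $b'$ in either of two cases:

- $c_{\hat b}(m)>\alpha$;
- $m\in Z_{b'}$ and the guess is not confirmed at strength $\alpha-c_{b'}(m)$.

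Otherwise we output $\hat b$. If all gaps vanish, the second case implies the first. Stage 2 can then be dropped, and the whole sequence of subsets can be fixed in advance.

## IV. Measurement at Experimental Parameters

The parameters reported in the supplement of Ref. [6] are

$$\epsilon=4.8\times10^{-3},\quad \mu=2.7\times10^{-4},\quad \delta_0=0.052,\quad \delta_1=0.0015.\tag{9}$$

Here $\ell/D\approx0.9$, so Eq. (6) is not a reliable numerical guide. We instead bound two short protocols directly. Each makes a quick guess and overrules it only if the photon number is later found close to the other codeword. A *check* $(B;u,f)$ reads the set $B$ until it has collected either $u$ clicks, which overrule the guess, or $f$ silent outcomes, which keep it.

For the Fock code $|0_L\rangle=|0\rangle$, $|1_L\rangle=|5\rangle$, we read $A_0=\{0,1\}$ and $A_1=\{n\ge2\}$ alternately, starting with $A_0$. We stop at the first click and guess $b$ if it came from $A_b$.

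- After guess 0, apply the check $(\{n\ge3\};3,5)$.
- After guess 1, apply the check $(\{0\};3,4)$.

This takes about six cycles on average.

For the binomial code $|0_L\rangle=|3\rangle$, $|1_L\rangle=(|0\rangle+|6\rangle)/\sqrt2$, let $A_0=\{2,3,4\}$. We read its complement $A_1$ once, and guess 1 on a click and 0 otherwise.

- After guess 0, apply the check $(\{0\}\cup\{n\ge5\};2,3)$.
- After guess 1, apply the check $(\{2,3\};2,2)$.

This takes at most five cycles. The results are listed in Table I.

**Table I. Measurement infidelities.** The first row is experimental. The others are rigorous bounds in the model of Sec. II with the parameters of Eq. (9). The two fixed-subset rows allow any classifier and up to 20 readouts.

| | Fock 0–5 | Binomial |
|---|---|---|
| Measured in Ref. [6] | $5.8\times10^{-5}$ | $4.2\times10^{-3}$ |
| Subset used in Ref. [6] | $\ge1.8\times10^{-6}$ | $\ge1.5\times10^{-3}$ |
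| Any fixed subset | $\ge1.6\times10^{-6}$ | $\ge6.7\times10^{-4}$ |
| **Guess and check** | $\mathbf{\le7.0\times10^{-7}}$ | $\mathbf{\le4.7\times10^{-4}}$ |
| Any protocol, Eq. (3) | $\ge7.4\times10^{-8}$ | $\ge2.35\times10^{-4}$ |

Both protocols beat every fixed subset in this comparison. They are within factors of ten and two of the optimum, respectively.

These bounds are not measurements, and the like-for-like comparison is with the second and third rows. The model assumes that $\delta_0$ and $\delta_1$, which were calibrated with $S=\{0,1\}$, apply to every subset and photon number. It also omits the rare ancilla reset failures observed in Ref. [6]. Those would need to be controlled to approach the Fock-code bound in practice.

## V. Conclusions

We have determined the asymptotically optimal infidelity for repeated readout of a bosonic qubit under photon loss and gain. Learning the photon number late in the measurement makes the early readouts more decisive. At fixed temperature, this removes every logarithmic factor for even distance and gains a factor of at least $k^k$ for distance $2k-1$.

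The protocols use only number-selective ancilla pulses and real-time branching, both of which are present in the apparatus of Ref. [6]. The optimal constant when all gaps vanish remains open.

## Supplemental material

### Transition probabilities

Consider a route from $a$ to $m$ with $j$ jumps and weight $w$. Let $\lambda$ be the largest $\lambda_n$ along it. Then

$$P_b\big(n(0)=a,\ m\text{ is visited by time }t\big)\le wt^j,\tag{S1}$$

$$P_b\big(\text{the path on }[0,t]\text{ is exactly this route}\big)\ge wt^je^{-\lambda t}.\tag{S2}$$

For (S1), the successive first-passage times toward $m$ are independent by the strong Markov property. Each has density at most the rate of the corresponding jump. Integrating over the simplex of volume $t^j/j!$ gives $wt^j$. For (S2), integrate the joint density of the jump times over the same simplex, and bound its survival factor below by $e^{-\lambda t}$.

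The same integration shows that the first $j$ jumps follow a specified sequence of cost $c$, and occur by time $t$, with probability $O(\epsilon^ct^j)$.

### Performance of the three-stage protocol

Fix the true bit $b$. We first set aside three events.

*The path has cost greater than $\alpha$.* Its shortest initial segment of cost above $\alpha$ is one of finitely many sequences. The protocol lasts $O(\ell)$ cycles, so this event has probability $o(\epsilon^\alpha)$. Every remaining path has at most $\alpha$ jumps and stays at or below level $M$.

*The count returns a level that was not visited.* Suppose the path has range $[n_-,n_+]$ during stage 3. The questions with $i\le n_-$ or $i>n_+$ have constant true answers. By Hoeffding's inequality, a sufficiently large multiple of $\ell$ votes answers all of them correctly, except with probability $\epsilon^{\alpha+1}$. Then $m\in[n_-,n_+]$, so $m$ was visited. Hence $c_b(m)$ is at most the cost of the path.

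*The path completes a critical route of positive gap by time $2H+T_{g_\gamma}$.* By (S1), this has probability at most $\sum_\gamma w_\gamma(2H+T_{g_\gamma})^{j_\gamma}$, summed over such routes from $b$.

Outside these events, an error can occur in three ways.

(a) *A correct guess is overruled.* Since $c_b(m)\le\alpha$, this requires $m\in Z_{\bar b}$ and a failed confirmation. By Eq. (4), $c_b(m)=\alpha$. The path is therefore a critical route ending at $m$, with gap $g=\alpha-c_{\bar b}(m)>0$.

The path stays in $Z_b$ until its last jump, which comes after time $2H+T_g$. The log-likelihood ratio used at strength $g$ thus has mean at least $(g+2\eta)\ell$. By Hoeffding's inequality, it falls below $(g+\eta)\ell$ with probability $e^{-\Omega(\ell)}$. The contribution is $O(\epsilon^\alpha\ell^\alpha)e^{-\Omega(\ell)}=o(\epsilon^\alpha)$.

(b) *A wrong guess is kept, and the path has cost $c<\alpha$.* The path stays in $Z_b$, so $m\in Z_b$. Keeping the guess requires confirmation at strength $x=\alpha-c_b(m)\ge\alpha-c$.

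The photon number is outside $Z_{\bar b}$ throughout stage 2, so the likelihood ratio has expectation one. By Markov's inequality, confirmation at strength $x$ has probability at most $\epsilon^{x+\eta}$. Summing over the finitely many jump sequences and values of $m$ gives $O(\epsilon^{\alpha+\eta}\ell^\alpha)=o(\epsilon^\alpha)$.

(c) *A wrong guess is kept, and the path has cost exactly $\alpha$.* The path is in $Z_b$ before its last jump. It does not enter $Z_{\bar b}$ during stage 1, since that was set aside above. Given the path, the variables $(-1)^bX_i$ are therefore independent, bounded and of nonnegative mean.

If the last jump comes after time $2s$, with $s\le H$, the first $s$ of these means equal $1-\delta_0-\delta_1$. The weighted sum then has mean at least $(1-\delta_0-\delta_1)s^{1/3}$ in the correct direction. Because $\sum_i i^{-4/3}<\infty$, Hoeffding's inequality bounds the probability of a wrong guess by $e^{-\xi s^{2/3}}$, with $\xi>0$ independent of $\epsilon$. Grouping paths by the interval $(2s,2s+2]$ containing the last jump, we obtain

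$$O(\epsilon^\alpha)\Big[\sum_{s=0}^{H-1}(2s+2)^\alpha e^{-\xi s^{2/3}}+\ell^\alpha e^{-\xi H^{2/3}}\Big]=O(\epsilon^\alpha).$$

Adding all contributions for both bits gives

$$1-F\le\sum_{\gamma:\,g_\gamma>0}w_\gamma(2H+T_{g_\gamma})^{j_\gamma}+O(\epsilon^\alpha).$$

Since $H=o(\ell)$ and $\eta$ is arbitrary, this proves both upper bounds in Eq. (6).

### Lower bound for arbitrary protocols

Apply Eq. (3) and (S2) at a level attaining the minimum in Eq. (4). This gives $1-F^*=\Omega(\epsilon^\alpha)$, which settles the case of vanishing gaps.

For the other case we may assume $1-F\le\epsilon^\alpha\ell^{\alpha+1}$, since otherwise the bound already holds. Fix a critical route from $b$ to $m$ with gap $g>0$, and let $T=\lfloor(1-2\eta)g\ell/D\rfloor$. A protocol that stops before $T$ is padded with ignored readouts.

Let $Q$ be the law of the record given that $n(t)=m$ for $1\le t\le T$. Under $\bar b$, this condition has probability $\Omega(\epsilon^{\alpha-g})$. Therefore

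$$Q(\text{output }b)=O(\epsilon^g\ell^{\alpha+1}).\tag{S3}$$

Let $\omega$ be any realization of the route on $[0,T]$, and let $P_\omega$ be the law of the record given $\omega$. Under both laws $n(T)=m$. Given the first $T$ outcomes, the remainder of the record thus has the same law under both.

It follows that $dP_\omega/dQ=e^\Lambda$, where $\Lambda$ is a sum of $T$ bounded terms. Whichever subsets are chosen, each term has conditional mean at most $D$ under $P_\omega$. Azuma's inequality gives $P_\omega\big(\Lambda>(1-\eta)g\ell\big)=o(1)$, uniformly in $\omega$ and in the protocol. By (S3),

$$P_\omega(\text{output }b)\le o(1)+\epsilon^{-(1-\eta)g}\,Q(\text{output }b)=o(1).\tag{S4}$$

These realizations are therefore misassigned with probability tending to one. By (S2), they have total probability at least $[1-o(1)]w_\gamma T^{j_\gamma}$. For distinct routes from the same codeword, the corresponding events are disjoint, because no critical route is an initial segment of another. Summing over routes and letting $\eta\to0$ completes the proof of Eq. (6).

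Only two properties of the detector were used: its log-likelihood ratios are bounded, and their means are at most $D$. The bound thus holds for any QND ancilla with bounded log-likelihood ratios, with $D$ replaced by its largest relative entropy between two photon numbers. Such an ancilla, if independent of $\epsilon$, can change only the constant in Eq. (6).

### Lower bound for a fixed subset

Suppose that only $S$ or its complement is read, for at most $N=o(1/\epsilon)$ cycles. By padding, take $N\ge\alpha\ell/D$. Again we may assume $1-F\le\epsilon^\alpha\ell^{\alpha+1}$.

Let $Q_m$ be the law of the record when the photon number is frozen at $m$. It depends only on which side of the partition contains $m$. By considering paths that are at $m$ from time 1 to time $N$, we obtain the inequality of measures

$$P_b\ge\Omega(\epsilon^{c_b(m)})\,Q_m.$$

If a level of $Z_0$ and a level of $Z_1$ were on the same side, this would give $1-F=\Omega(\epsilon^{\alpha'})$ for some $\alpha'<\alpha$, contrary to our assumption. The two zones therefore lie on opposite sides.

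Take a critical route from $b$ whose endpoint $m$ is on the side of $Z_{\bar b}$. Paths with no jumps give $P_{\bar b}\ge[1-o(1)]Q_m$, so

$$Q_m(\text{output }b)=O(\epsilon^\alpha\ell^{\alpha+1}).$$

This is (S3) with $\alpha$ in place of $g$. We repeat the argument for (S4) with that replacement, requiring in addition that $\omega$ have no jump between $T$ and $N$. The extra requirement costs a factor $1-o(1)$.

Every critical route of positive gap qualifies. At each level with $c_0=c_1=\alpha$, the critical routes from one of the two codewords qualify. This proves Eq. (7).

### Error budget at the experimental parameters

We generate the readout noise from independent uniform variables, one per cycle. The *reference run* uses the same variables but freezes the photon number at its initial value. For both protocols of Sec. IV, the reference run is independent of the photon-number path, given $b$. The actual run agrees with it as long as the true answer to each question is unchanged.

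Let $B_b$ be the check set that overrules in favor of $b$. Let $\sigma$ and $\sigma'$ be the times at which the reference guess and check end. An error requires at least one of the following events.

- (i) The photon number leaves $A_b$ by time $\sigma$.
- (ii) The reference guess is wrong, and the reference check keeps it.
- (iii) The reference guess is wrong, and the photon number leaves $B_b$ by time $\sigma'$.
- (iv) The reference guess is right, and the reference check overrules it.
- (v) The reference guess is right, and the photon number enters $B_{\bar b}$ by time $\sigma'$.

Events (i), (iii) and (v) are bounded by averaging (S1) over the reference run.

A check lasts at most $u+f-1$ cycles. In the reference run, it keeps a wrong guess with probability at most $\binom{u+f-1}{f}\delta_0^f$. It overrules a right guess with probability at most $\binom{u+f-1}{u}\delta_1^u$.

Let $G,G_1,G_2,G_3$ be independent, with $P(G=i)=(1-\delta_0)\delta_0^{i-1}$ for $i\ge1$ and the same law for the others. The first five moments are

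$$1.05485,\quad1.17057,\quad1.42106,\quad1.98334,\quad3.30969.$$

After a wrong guess, the length of the reference check is stochastically at most $G_1+\cdots+G_u$. After a right guess, it is exactly $f$, except with probability at most $f\delta_1$.

For the Fock code, each pair of guessing readouts is silent with probability $\delta_0(1-\delta_1)\le\delta_0$. The number of pairs begun is therefore stochastically at most $G$, and it is independent of the guess. We may take $\sigma=2G-1$ for guess 0 and $\sigma=2G$ for guess 1.

The probabilities of a wrong guess are at most $e_0=\delta_0\delta_1/(1-\delta_0)$ and $e_1=\delta_1/(1-\delta_0)$. Write $R=G_1+G_2+G_3$, and let brackets denote expectations. The bounds, rounded up in units of $10^{-7}$, are as follows.

| Event | $b=0$ | Value | $b=1$ | Value |
|---|---|---|---|---|
| (i) | $\mu^2\langle(2G-1)^2+e_0(2G)^2\rangle$ | 1.068 | $5\epsilon^4\langle(2G)^4\rangle$ | 0.843 |
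| (ii) | $15e_0\delta_0^4$ | 0.091 | $21e_1\delta_0^5$ | 0.127 |
| (iii) | $e_0\mu\langle2G+R\rangle$ | 1.172 | $10e_1\epsilon^3\langle(2G-1+R)^3\rangle$ | 1.470 |
| (iv) | $35\delta_1^3$ | 1.182 | $20\delta_1^3$ | 0.675 |
| (v) | $\mu^3\langle(2G+6)^3\rangle$ | 0.107 | $\epsilon^5\langle(2G+4)^5+4\delta_1(2G+6)^5\rangle$ | 0.243 |

The total is $6.978\times10^{-7}$.

For the binomial code $\sigma=1$. The guess is wrong with probability $\delta_1$ for $b=0$ and $\delta_0$ for $b=1$. Define

$$Y=1+G_1+G_2,\qquad h_0(t)=\epsilon^3t^3+10\mu^2t^2,\qquad h_1(t)=\tfrac12\mu^2t^2+10\epsilon^3t^3.$$

Then $\langle Y\rangle<3.11$ and $\langle Y^2\rangle<9.79$. The bounds, rounded up in units of $10^{-5}$, are as follows.

| Event | $b=0$ | Value | $b=1$ | Value |
|---|---|---|---|---|
| (i) | $3\epsilon^2+10\mu^2$ | 6.99 | $\frac12(\mu^2+15\epsilon^2)$ | 17.29 |
| (ii) | $3\delta_1\delta_0^2$ | 1.22 | $4\delta_0^4$ | 2.93 |
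| (iii) | $\delta_1\langle4\mu Y+3\epsilon^2Y^2\rangle$ | 0.61 | $\frac12\delta_0\langle\mu Y+15\epsilon^2Y^2\rangle$ | 10.99 |
| (iv) | $6\delta_1^2$ | 1.35 | $3\delta_1^2$ | 0.68 |
| (v) | $h_0(4)+3\delta_1h_0(5)$ | 1.89 | $h_1(3)+2\delta_1h_1(4)$ | 3.05 |

The total is $4.70\times10^{-4}$. By (S1), truncating the unbounded sets at $n=9$ changes the infidelity of either protocol by less than $10^{-9}$.

### Lower bounds at the experimental parameters

The last row of Table I follows from Eq. (3) and (S2). For the Fock code, levels 2 and 1 give

$$\mu^2e^{-\lambda_2}+5\epsilon^4e^{-\lambda_5}>7.4\times10^{-8}.$$

For the binomial code, levels 4 and 1 give

$$\tfrac{15}{2}\epsilon^2e^{-\lambda_6}+3\epsilon^2e^{-\lambda_3}>2.35\times10^{-4}.$$

For a fixed $S$ it suffices to take 20 readouts, since a classifier may ignore some of them. If levels of the two codewords share a side of the partition, paths with no jumps already give $1-F\ge\frac12e^{-20\lambda_6}>1/4$. We therefore assume that the codewords lie on opposite sides.

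Say that a route *crosses* if only its endpoint $m$ lies on the other codeword's side. For an integer $t_\gamma$, consider the event that a crossing route is completed by time $t_\gamma$, with no further jump before time 20. By (S2), its probability is at least

$$w_\gamma t_\gamma^{j_\gamma}e^{-\lambda t_\gamma-\lambda_m(20-t_\gamma)}.\tag{S5}$$

Choose any $v_\gamma\ge0$ no larger than (S5), and let $\nu_\gamma$ be $v_\gamma$ times the law of the record given this event.

Only the first $t_\gamma-1$ readouts can differ in law from those of $Q_m$. Hence $\nu_\gamma\le v_\gamma\rho^{t_\gamma-1}Q_m$. Here $\rho=(1-\delta_0)/\delta_1=632$ if the route starts in $S$, and $\rho=(1-\delta_1)/\delta_0<19.21$ otherwise.

Each codeword makes no jump with probability at least $p$, where $p=0.59$ for the Fock code and $p=0.73$ for the binomial code. Suppose the routes chosen from each codeword satisfy

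$$\sum_\gamma v_\gamma\rho^{t_\gamma-1}\le p.\tag{S6}$$

Then the measures $\nu_\gamma$ for routes from $b$ are jointly dominated by the part of $P_b$ with jumps, and also by the part of $P_{\bar b}$ without jumps. The sum over all chosen routes is thus at most $\min(P_0,P_1)$, and $1-F\ge\sum_\gamma v_\gamma$. All choices below satisfy (S5) and (S6).

*Fock code.* If level 1 is opposite to level 0, or one of the levels 2, 3, 4 is opposite to level 5, a crossing route allows $t=2$ and $v=5\times10^{-6}$. Otherwise both $0\to2$ and $5\to1$ cross, and their exponential factors exceed $0.81$ for $t\le5$.

- If $0\in S$, as in Ref. [6], take $t=3$ and $t=5$ respectively. Then $1-F\ge0.81(9\mu^2+3125\epsilon^4)>1.8\times10^{-6}$.
- If $0\notin S$, take $t=5$ and $t=3$. Then $1-F\ge0.81(25\mu^2+405\epsilon^4)>1.6\times10^{-6}$.

*Binomial code.* For $t\le3$, the exponential factors exceed $0.64$ for the routes $3\to4$ and $6\to4$, and $0.87$ for $0\to1$ and $3\to1$.

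- For $S=\{1,2,3\}$, as in Ref. [6], take $3\to4$ with $t=2$ and $v=1.15\times10^{-3}$. Take also $0\to1$ with $t=3$ and $v=3.5\times10^{-4}$. Then $1-F\ge1.5\times10^{-3}$.
- For arbitrary $S$, one of $3\to4$, $6\to5$, $6\to4$ crosses, and each allows $t=2$ and $v=4.4\times10^{-4}$. Likewise one of $0\to1$, $3\to2$, $3\to1$ crosses, and each allows $t=2$ and $v=2.3\times10^{-4}$. Then $1-F\ge6.7\times10^{-4}$.
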